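\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\EHA}{\mathsf{E}\text{-}\mathsf{HA}^\om}
\newcommand{\IHA}{\mathsf{I}\text{-}\mathsf{HA}^\om}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\RDC}{\mathsf{RDC}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\Fail}{\mathsf{Fail}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\tq}{\mathsf{q}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\rz}{\mathrel{\mathbf{r}}}
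\newcommand{\seq}{\mathrm{seq}}
\newcommand{\prl}{\mathrm{par}}
\newcommand{\bind}{\mathrm{bind}}
\newcommand{\inj}{\mathrm{in}}

\title{Choice does not imply relativized dependent choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we show that the axiom of choice in all finite types does not imply relativized dependent choice over intuitionistic finite type arithmetic.
This answers a question going back to Goodman and Myhill (1972).
Indeed, full choice is consistent with the failure of dependent choice for a primitive recursive relation on a $\Pi^0_1$ set of natural numbers.
This holds for the extensional theory with Markov's principle, and for the intensional theory with Church's thesis.
We also show that, in the presence of full choice, dependent choice on $\Pi^0_n$ sets does not imply dependent choice on $\Pi^0_{n+1}$ sets.
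The proofs use realizability relative to a partial oracle whose domain satisfies a form of immunity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Bishop \cite{Bis70} proposed intuitionistic arithmetic in all finite types $\HA^\om$, together with the axiom of choice $\AC$, as a formal setting for constructive analysis.
This theory proves dependent choice on each finite type, since a choice function can be iterated.
In practice, however, one makes dependent choices within a {\em subset} of a type.
Goodman and Myhill \cite{GM72} therefore considered the scheme $\RDC$ of {\em relativized dependent choice}, in which the choices are confined to a set defined by an arbitrary formula.
The question whether $\HA^\om+\AC$ already proves $\RDC$ goes back to their article, and to our knowledge it has remained open.

The usual ways of separating theories do not apply to this question.
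Goodman \cite{Goo78} showed that $\HA^\om+\AC+\RDC$ is conservative over Heyting arithmetic, and the same holds with extensionality; see Beeson \cite{Bee79} and Frittaion \cite{Fri19}.
Thus, no arithmetical sentence distinguishes the two theories.
The familiar realizability interpretations of $\AC$ also validate $\RDC$, because a realizer of the premise of $\RDC$ is a function, and can be iterated.
In classical mathematics, countable choice has been separated from dependent choice by Jensen for set theory (see \cite[Chapter 8]{Jec73}), and by Friedman--Gitman--Kanovei \cite{FGK19} for second order arithmetic.
But no classical model can work here, since $\AC$ and excluded middle together imply $\RDC$.

The tool that we use comes from degree theory.
Kihara and Ng \cite{KN24} studied computation relative to a {\em partial} oracle, where one query outside the domain of the oracle ruins the whole computation.
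Their key idea is to control computations by thinning out this domain.
Given a program, either it makes a query that can still be removed from the domain, or all of its queries lie in a harmless part of the oracle.
In particular, a total computation can use only finitely much of an oracle with a sufficiently immune domain \cite[Lemma 4.2]{KN24}.
They used this to prove that the subTuring degrees are dense.

This article applies their idea to the problem of Goodman and Myhill.
Our oracle has a partially ordered set $B$ as its domain, and it answers a query in $B$ by any larger element of $B$.
The premise of $\AC$ concerns all objects of a type, so the queries of its realizer can be enumerated.
We thin out $B$ so that such a family of queries can always be answered by a single computable function, provided that it never calls for infinitely many answers in succession.
A realizer of $\RDC$ would need exactly such an infinite succession.

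Several other ingredients have precedents.
Realizability with many possible witnesses goes back to Lifschitz \cite{Lif79}, and multi-valued oracles are treated systematically in \cite{LvO13,Kih23}; see \cite{KKKN26} for recent applications to the separation of logical principles.
Forbidding infinite chains is also the mechanism of Jensen's model, whose supports are well-founded trees.
Finally, our realizers carry a bound that is independent of the quantified variables, in the spirit of monotone modified realizability \cite{Koh98}.

\subsection{Summary of results}

In Section \ref{sec:prelim}, we recall the choice principles and the partial functionals that we use.
In Section \ref{sec:oracle}, we construct the domain $B$ of the oracle (Theorem \ref{thm:oracle}).
In Section \ref{sec:realizability}, we introduce a realizability interpretation relative to this oracle, and prove that it validates extensional arithmetic $\EHA$ (Theorem \ref{thm:soundness}), as well as $\AC$ and Markov's principle $\MP$ (Proposition \ref{prop:choice}).

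In Section \ref{sec:independence}, we prove the main result: $\EHA+\AC+\MP$ is consistent with the negation of $\RDC$ for a primitive recursive relation on a $\Pi^0_1$ subset of $\om$ (Theorem \ref{thm:main}).
Hence, $\HA^\om+\AC$ does not prove $\RDC$ (Corollary \ref{cor:main}).
The complexity $\Pi^0_1$ is optimal, since $\AC$ implies $\RDC$ on $\Sigma^0_1$ sets (Observation \ref{obs:sigma}).
We then show that adding $\RDC$ on all $\Pi^0_n$ sets does not yield $\RDC$ on $\Pi^0_{n+1}$ sets (Theorem \ref{thm:hierarchy}).
Finally, we prove the main result for intensional arithmetic with $\AC$ and Church's thesis (Theorem \ref{thm:intensional}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Our metatheory is classical.
We identify tuples and finite strings of natural numbers with their codes, using primitive recursive bijections.
The empty string is $\ep$, and concatenation is written $r\fr s$.
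For $W\subseteq\om^{<\om}$, put $i\fr W=\{i\fr s:s\in W\}$.
The {\em finite types} are generated from the type $0$ of natural numbers by $\to$ and $\times$, and $1$ abbreviates $0\to 0$.

\subsection{Definition}

We follow Troelstra \cite{Tro73} for finite type arithmetic.
By $\HA^\om$ we mean the neutral theory, which has combinators, pairing, recursors, and induction for all formulas.
It is contained in both of the following theories.
In the extensional theory $\EHA$, equality at higher types is defined pointwise, and every functional respects it.
In the intensional theory $\IHA$, equality is primitive at each type, and is decided by a functional.

As usual, $\neg A$ is $A\to 0=1$, and $A\lor C$ is an abbreviation for
\[\exists n\,((n=0\to A)\land(n\not=0\to C)).\]
The rules for disjunction are then derivable by induction.
A formula is {\em $\exists$-free} if it is built from equations by $\land$, $\to$ and $\forall$.

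\begin{definition}
The scheme $\AC$ consists of all formulas
\[\forall x^\sigma\exists y^\tau A(x,y)\to\exists F^{\sigma\to\tau}\forall x^\sigma A(x,Fx).\]
The scheme $\RDC$ consists of all formulas
\begin{multline*}
\forall x^\sigma\,[D(x)\to\exists y^\sigma(D(y)\land A(x,y))]\to\\
\forall x^\sigma\,[D(x)\to\exists f^{0\to\sigma}(f0=x\land\forall m\,(D(fm)\land A(fm,f(m+1))))].
\end{multline*}
We call $D$ the {\em domain} of the instance.
Parameters are allowed in both schemes.
\end{definition}

Omitting $D(fm)$ from the conclusion gives an equivalent scheme, since $D$ can be absorbed into $A$.
We also consider Markov's principle in all types, and Church's thesis, where $T$ and $U$ are as in Kleene's normal form theorem:
\begin{align*}
\MP\colon&\quad\forall F^{\sigma\to 0}\,(\neg\forall x\,(Fx\not=0)\to\exists x\,(Fx=0)),\\
\CT\colon&\quad\forall f^1\exists e\forall n\exists k\,(T(e,n,k)\land U(k)=fn).
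\end{align*}

A {\em negative $\Pi^0_n$ formula} is one of the form $\forall z_1\neg\forall z_2\neg\cdots\forall z_n\,\delta$, where $\delta$ is a primitive recursive predicate of number variables.
These formulas are $\exists$-free, and they define exactly the $\Pi^0_n$ relations.
For $n=1$, they are the ordinary $\Pi^0_1$ formulas.

\subsection{Basics}

The following folklore argument limits how simple a counterexample can be.

\begin{obs}\label{obs:sigma}
$\HA^\om+\AC$ proves every instance of $\RDC$ whose domain is $\exists z\,\delta(x,z)$ for a provably decidable formula $\delta$.
In particular, it proves $\RDC$ on $\Sigma^0_1$ sets.
\end{obs}

\begin{proof}
Assume the premise.
By deciding $\delta(x,z)$, we see that for every pair $(x,z)$ there is a pair $(y,z')$ such that $\delta(x,z)\to\delta(y,z')\land A(x,y)$.
Apply $\AC$, and iterate the resulting function, starting from a pair that satisfies $\delta$.
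\end{proof}

\subsection{Partial functionals}

Let $D_0=\om\cup\{\bot\}$ be the flat domain, let $D_{\sigma\times\tau}=D_\sigma\times D_\tau$, and let $D_{\sigma\to\tau}$ be the domain of Scott continuous functions.
An element is {\em effective} if the set of compact elements below it is c.e.
We write $E_\sigma$ for the set of effective elements of $D_\sigma$, and call them {\em programs}.
Programs are closed under application and $\lambda$-definition, and include the recursors and unbounded search.
Each $E_\sigma$ has a standard effective enumeration.
The {\em total} programs are defined by
\begin{gather*}
\Tot_0=\om,\qquad \Tot_{\sigma\times\tau}=\Tot_\sigma\times\Tot_\tau,\\
\Tot_{\sigma\to\tau}=\{F\in E_{\sigma\to\tau}:F[\Tot_\sigma]\subseteq\Tot_\tau\}.
\end{gather*}
Restricted to $\om$, the elements of $\Tot_1$ are the total computable functions.

\begin{fact}[Ershov \cite{Ers76}; see also \cite{LM84,Ber93}]\label{fact:density}
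\mbox{}
\begin{enumerate}
\item The structure $\Tot$ is a model of $\EHA$.
\item For each $\sigma$, there is $d\in\Tot_{0\to\sigma}$ such that every compact element of $D_\sigma$ lies below $dn$ for some $n\in\om$.
\end{enumerate}
\end{fact}

Since the exact form of these statements matters here, we recall the standard proofs.

\begin{proof}
(1) Only extensionality needs an argument.
By induction on types, a program above a total program is total, and total $x,y$ are extensionally equal if and only if $x\sqcap y$ is total.
In that case, for total $F$, the program $Fx\sqcap Fy$ lies above the total program $F(x\sqcap y)$.

(2) By induction on $\sigma$, we effectively find a total $c^+\sqsupseteq c$ for each compact $c$, and a {\em test} $e\in\Tot_{\sigma\to 0}$ with $ec=0$ and $ec'=1$ for each inconsistent pair $c,c'$ of compact elements.
The type $0$ and products are immediate.
At a function type, if $c,c'$ are inconsistent, then $ca,c'a$ are inconsistent for some compact $a$.
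If $e$ is a test for the latter pair, then $\lambda F.e(Fa^+)$ is a test for $c,c'$.

Now let $c$ be the join of finitely many step functions $a_i\mapsto b_i$, and take one test for each inconsistent pair $a_i,a_j$.
If all these tests converge on $x$, let $I(x)$ be the set of $i$ that are favored by every test involving $a_i$.
It contains every $i$ with $a_i\sqsubseteq x$.
The $a_i$ with $i\in I(x)$ are pairwise consistent, so the corresponding $b_i$ are pairwise consistent, and hence have a join $b$.
Put $c^+x=b^+$ in this case, and $c^+x=cx$ if some test diverges on $x$.
Then $c^+$ is a total program above $c$.
\end{proof}

By continuity, (2) has the following consequence for every $F\in E_{\sigma\to 0}$ and $k\in\om$:
\begin{equation}\label{eq:density}
(\exists x\in\Tot_\sigma)\ Fx=k\iff(\exists n\in\om)\ F(dn)=k.
\end{equation}

\section{The partial oracle}\label{sec:oracle}

\subsection{Schedules}

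A realizer will consult the oracle at many {\em addresses}, which are finite strings.
For addresses $s$ and $s'$, write $s\prec s'$ if there is a string $r$ such that $s$ extends $r\fr 0$ and $s'$ extends $r\fr 1$.
This is a strict partial order, which we read as ``$s$ is answered before $s'$.''
Note that
\[i\fr s\prec j\fr s'\iff(i=0\text{ and }j=1)\text{ or }(i=j\text{ and }s\prec s').\]

\begin{definition}
A {\em schedule} is a set of addresses that contains no infinite $\prec$-chain.
The sequential and parallel compositions of schedules are
\[\seq(W,W')=0\fr W\cup 1\fr W',\qquad \prl((W_n)_{n\in\om})=\bigcup_{n\in\om}(n+2)\fr W_n.\]
\end{definition}

Both are schedules.
A chain in the first is the union of two finite chains, and a chain in the second lies within a single $(n+2)\fr W_n$.

We need an effective family of schedules that is closed under recursion in higher types.
Extend G\"odel's system $\mathsf{T}$ by a base type $\tS$, with recursors at all the resulting types, and by constants for $\emptyset$, $\{\ep\}$, $\seq$ and $\prl$.
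Interpret it in the full set-theoretic type structure in which $\tS$ is the set of all schedules.
A {\em plan} is the value of a closed term.
Plans are closed under application, pairing, projections, $\lambda$-definition and recursion.

\begin{obs}\label{obs:plans}
Every plan of type $\tS$ is a decidable schedule, uniformly in a term denoting it.
\end{obs}

\begin{proof}
Replace $\tS$ by the type $1$, and the four constants by the corresponding primitive recursive operations on characteristic functions.
A closed term denoting $W$ becomes a closed term of $\mathsf{T}$ denoting the characteristic function of $W$.
\end{proof}

\subsection{Queries}

Fix a set $G\subseteq\om$.
It is needed only for Theorem \ref{thm:hierarchy}, and may be taken to be empty elsewhere.
Let $\tq$ be the type $1\to 0\to 0\to 0$.
For $t\in E_\tq$, $p\in\Tot_1$ and an address $s$, put
\[Q_t(p,s)=\{x:t\,p\,s\,m=\langle x,r\rangle\text{ for some }m\in\om\text{ and }r\in G^{<\om}\}.\]
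We think of $p$ as listing the answers of the oracle at all addresses, and of $Q_t(p,s)$ as the set of queries that $t$ then makes at $s$.
For $i\in\om$, let $p_i\in\Tot_1$ be $\lambda s.p(i\fr s)$.

\begin{lemma}\label{lem:operations}
Each of the following operations, with output $t^*\in E_\tq$, is performed by a program.
The equations hold for all $p\in\Tot_1$ and all addresses $s$.
\begin{enumerate}
\item Given $x\in\om$, produce $t^*$ with $Q_{t^*}(p,s)=\{x\}$.
\item Given $t\in E_\tq$ and $u\in E_{1\to\tq}$, produce $t^*$ with
\[Q_{t^*}(p,0\fr s)=Q_t(p_0,s),\qquad Q_{t^*}(p,1\fr s)=Q_{up_0}(p_1,s).\]
\item Given $i\in\om$ and $t\in E_\tq$, produce $t^*$ with $Q_{t^*}(p,i\fr s)=Q_t(p_i,s)$, and with no queries at addresses that do not begin with $i$.
\item Given $u\in E_{\sigma\to\tq}$, produce $t^*$ with $Q_{t^*}(p,s)=\bigcup\{Q_{ux}(p,s):x\in\Tot_\sigma\}$.
\item Given $u\in E_{0\to\tq}$ and $\ell\in\Tot_1$, produce $t^*$ with
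\[Q_{t^*}(p,s)=\bigcup\{Q_{uz}(p,s):z\in\om\text{ and }\ell z\in G\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), always output $\langle x,\ep\rangle$.
Items (2) and (3) are definitions by cases on the address.
For (4), put $t^*\,p\,s\,\langle n,m\rangle=u\,(dn)\,p\,s\,m$, and apply (\ref{eq:density}) to the program $\lambda x.u\,x\,p\,s\,m$.
For (5), let $t^*\,p\,s\,\langle z,m\rangle$ output $\langle x,r\fr\ell z\rangle$ if $u\,z\,p\,s\,m$ converges to $\langle x,r\rangle$.
\end{proof}

We now specify what counts as an answer.
Regard each natural number as a triple $\langle e,j,s\rangle$, where $s$ is an address.
We call $e$ its {\em level} and $(e,j)$ its {\em column}.
Define a primitive recursive strict partial order by
\[\langle e,j,s\rangle\lhd\langle e',j',s'\rangle\iff e<e'\text{ or }((e,j)=(e',j')\text{ and }s\prec s').\]

\begin{definition}\label{def:safe}
Let $B\subseteq\om$, let $W$ be a schedule, and let $t\in E_\tq$.
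\begin{enumerate}
\item $p\in\Tot_1$ {\em answers $t$ at $s$} if $ps\in B$, and $x\lhd ps$ for every $x\in Q_t(p,s)$.
\item A {\em run} of $(W,t)$ is an element of $\Tot_1$ that answers $t$ at every $s\in W$.
\item $(W,t)$ is {\em safe} if, for all $p\in\Tot_1$ and $s\in W$, we have $Q_t(p,s)\subseteq B$ whenever $p$ answers $t$ at every $s'\in W$ with $s'\prec s$.
\end{enumerate}
\end{definition}

Safety is the counterpart of the requirement in subTuring reducibility \cite{KN24} that no query leaves the domain of the oracle.
Note that a run is required to be computable.

\begin{obs}\label{obs:union}
Suppose that $Q_t(p,s)=\bigcup_{i\in I}Q_{t_i}(p,s)$ for all $p$ and $s$, and that each $(W,t_i)$ is safe.
Then $(W,t)$ is safe, and each of its runs is a run of every $(W,t_i)$.
\end{obs}

\begin{proof}
If $p$ answers $t$ at an address, then it answers every $t_i$ at that address.
Both assertions follow.
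\end{proof}

\subsection{Immunity}

The next theorem is where we use the idea of Kihara and Ng.
We offer a program computable answers from a fresh column.
Either these answers suffice, or the program makes a query that we can delete from the domain.
As in Post's construction of a simple set, the deletions can be carried out effectively.

\begin{theorem}\label{thm:oracle}
There is a set $B\subseteq\om$ with the following properties.
\begin{enumerate}
\item The complement of $B$ is c.e.\ relative to $G$.
\item For each column $(e,j)$, the set $\{s:\langle e,j,s\rangle\in B\}$ is a schedule.
\item If $W$ is a plan of type $\tS$ and $(W,t)$ is safe, then $(W,t)$ has a run.
\end{enumerate}
\end{theorem}

\begin{proof}
Effectively list all pairs $(W_e,t_e)$, where $W_e$ is a plan of type $\tS$ and $t_e\in E_\tq$.
Let $c_{e,j}\in\Tot_1$ be $\lambda s.\langle e,j,s\rangle$.
The relation $s\in W_e$ is decidable by Observation \ref{obs:plans}, and the relation $x\in Q_{t_e}(c_{e,j},s)$ is $G$-c.e.\ in all its variables.
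We enumerate a set $X$ relative to $G$, and put
\[B=\{\langle e,j,s\rangle:s\in W_e\}\setminus X.\]
This guarantees (1) and (2).
For (3), we meet the requirements
\[R_e\colon\quad (W_e,t_e)\text{ has a run, or it is not safe.}\]

\medskip
\noindent
{\em Strategy:}
Whenever the $R_e$-strategy is initialized, it chooses $j$ such that no number in the column $(e,j)$ has yet entered $X$.
Write $p=c_{e,j}$.
A {\em fault} is a pair $(s,x)$ such that $s\in W_e$ and $x\in Q_{t_e}(p,s)$, but $x\lhd ps$ fails.
The strategy proceeds as follows.
\begin{enumerate}
\item[(a)] Search for a fault $(s_0,x_0)$. If one is found, enumerate $x_0$ into $X$.
\item[(b)] After finding $(s_k,x_k)$, search for a fault $(s_{k+1},x_{k+1})$ with $s_{k+1}\prec s_k$. If one is found, enumerate $x_{k+1}$ into $X$, and repeat (b).
\end{enumerate}
Each time the strategy enumerates a number, all $R_{e'}$-strategies with $e'>e$ that have started are initialized again.
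At stage $k$, we initialize the $R_k$-strategy, and perform one step of each $R_e$-strategy with $e\leq k$.

\medskip
\noindent
{\em Verification:}
Since $W_e$ has no infinite chain, the $R_e$-strategy finds only finitely many faults after each initialization.
By induction on $e$, it is initialized only finitely often.
Consider its last initialization, with the column $(e,j)$ and $p=c_{e,j}$.

We claim that any number in this column that enters $X$ is one of the numbers $x_i$ found after this initialization.
None had entered before, by the choice of $j$.
No strategy with $e'<e$ enumerates anything afterwards.
A strategy with $e'>e$ enumerates only numbers of level at least $e'$, since every number of smaller level is $\lhd$-below all values of $c_{e',j'}$.
This proves the claim.

\medskip
\noindent
{\em Case (1):}
There is no fault.
By the claim, $ps\in B$ for every $s\in W_e$.
Moreover, $x\lhd ps$ for every $x\in Q_{t_e}(p,s)$.
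Thus, $p$ is a run.

\medskip
\noindent
{\em Case (2):}
There is a fault.
Let $(s_k,x_k)$ be the last one found, and consider any $s\in W_e$ with $s\prec s_k$.
There is no fault at $s$, since the search in (b) never succeeds again.
Hence, $x\lhd ps$ for every $x\in Q_{t_e}(p,s)$.
For each $i\leq k$, we have $s\prec s_i$, so $ps\lhd ps_i$, and therefore $ps\not=x_i$.
By the claim, $ps\in B$.
Thus, $p$ answers $t_e$ at every $s\in W_e$ with $s\prec s_k$.
However, $x_k\in Q_{t_e}(p,s_k)\setminus B$, so $(W_e,t_e)$ is not safe.
\end{proof}

From now on, $B$ is the set given by Theorem \ref{thm:oracle}.
It is immune in the following sense.

\begin{cor}\label{cor:immune}
Every c.e.\ subset of $B$ has a strict $\lhd$-upper bound in $B$.
In particular, $B$ is nonempty.
Moreover, $B$ contains no computable infinite $\lhd$-increasing sequence.
\end{cor}

\begin{proof}
Given a c.e.\ set $V\subseteq B$, choose $t$ with $Q_t(p,s)=V$ for all $p$ and $s$.
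Then $(\{\ep\},t)$ is safe, so it has a run $p$, and $p\ep$ is the required bound.

Consequently, the levels along a computable increasing sequence in $B$ would be bounded, and so eventually constant.
The sequence would then stay in one column, contrary to Theorem \ref{thm:oracle} (2).
\end{proof}

\section{Realizability}\label{sec:realizability}

\subsection{The interpretation}

A realizer of a formula $A$ will be a pair of a plan of type $A^\circ$ and a program of type $A^\bullet$.
Both types are $0$ if $A$ is an equation, and
\begin{align*}
(A\land C)^\circ&=A^\circ\times C^\circ,&(A\land C)^\bullet&=A^\bullet\times C^\bullet,\\
(A\to C)^\circ&=A^\circ\to C^\circ,&(A\to C)^\bullet&=A^\bullet\to C^\bullet,\\
(\forall x^\sigma A)^\circ&=A^\circ,&(\forall x^\sigma A)^\bullet&=\sigma\to A^\bullet,\\
(\exists x^\sigma A)^\circ&=\tS\times A^\circ,&(\exists x^\sigma A)^\bullet&=\tq\times(1\to\sigma)\times(1\to A^\bullet).
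\end{align*}
These types do not change when terms are substituted for variables.
We write $o$ for a fixed plan or program of whatever type the context requires.

\begin{definition}
For sentences with parameters from $\Tot$, we define the relation $(w,a)\rz A$ as follows.
\begin{enumerate}
\item If $A$ is an equation, then $(w,a)\rz A$ iff $A$ is true in $\Tot$.
\item $((v,w),(a,b))\rz A\land C$ iff $(v,a)\rz A$ and $(w,b)\rz C$.
\item $(w,a)\rz A\to C$ iff $(wv,ab)\rz C$ whenever $(v,b)\rz A$.
\item $(w,a)\rz\forall x^\sigma A(x)$ iff $(w,ax)\rz A(x)$ for every $x\in\Tot_\sigma$.
\item $((W,w),(t,g,h))\rz\exists x^\sigma A(x)$ iff $(W,t)$ is safe and, for every run $p$ of $(W,t)$, we have $gp\in\Tot_\sigma$ and $(w,hp)\rz A(gp)$.
\end{enumerate}
A formula is {\em realizable} if its universal closure has a realizer.
\end{definition}

The plan in (4) does not depend on $x$, and the plan $w$ in (5) does not depend on $p$.
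This uniformity is essential for the realizability of $\AC$.
By induction on formulas, we get the following.

\begin{obs}\label{obs:efree}
An $\exists$-free sentence with parameters is realized by every pair of the right types if it is true in $\Tot$, and by no pair otherwise.
\end{obs}

\subsection{Composition}

Two lemmas are needed for soundness.
The first allows us to consult the oracle before producing a realizer.
In both lemmas, the plans and programs that we construct depend only on the formula, and the assertion holds for all values of its free variables.

\begin{lemma}\label{lem:seq}
For each formula $C$, there are a plan $\seq_C$ and a program $\bind_C$ with the following property.
Let $W$ and $w$ be plans, and let $k\in E_{1\to C^\bullet}$.
If $(W,t)$ is safe, and $(w,kp)\rz C$ for every run $p$ of $(W,t)$, then
\[(\seq_C\,W\,w,\ \bind_C\,t\,k)\rz C.\]
\end{lemma}

\begin{proof}
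We use induction on $C$.
If $C$ is an equation, then it is true, because $(W,t)$ has a run by Theorem \ref{thm:oracle}.
So any output will do.
Conjunctions are treated componentwise.
For implications and universal formulas, put
\begin{align*}
\seq_{A\to C}\,W\,w&=\lambda v.\seq_C\,W\,(wv),&\bind_{A\to C}\,t\,k&=\lambda b.\bind_C\,t\,(\lambda p.kpb),\\
\seq_{\forall xC}\,W\,w&=\seq_C\,W\,w,&\bind_{\forall xC}\,t\,k&=\lambda x.\bind_C\,t\,(\lambda p.kpx).
\end{align*}
The induction hypothesis applies for each realizer $(v,b)$ of $A$, and for each total $x$, respectively.

Let $C$ be $\exists xA(x)$.
Write $w=(W',w')$ and $kp=(t'_p,g'_p,h'_p)$.
Put $W^*=\seq(W,W')$, and obtain $t^*$ from $t$ and $\lambda p.t'_p$ by Lemma \ref{lem:operations} (2).
We output the plan $(W^*,w')$ and the program
\[(t^*,\ \lambda p.g'_{p_0}p_1,\ \lambda p.h'_{p_0}p_1).\]

To check safety, suppose that $p$ answers $t^*$ at all predecessors in $W^*$ of a given address in $W^*$.
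If the address is $0\fr s$, then $p_0$ answers $t$ at all predecessors of $s$ in $W$, so $Q_{t^*}(p,0\fr s)\subseteq B$.
If it is $1\fr s$, then its predecessors include all of $0\fr W$.
Thus, $p_0$ is a run of $(W,t)$, and so $(W',t'_{p_0})$ is safe.
Since $p_1$ answers $t'_{p_0}$ at all predecessors of $s$ in $W'$, we get $Q_{t^*}(p,1\fr s)\subseteq B$.

Finally, if $p$ is a run of $(W^*,t^*)$, then $p_0$ is a run of $(W,t)$ and $p_1$ is a run of $(W',t'_{p_0})$.
Hence, $g'_{p_0}p_1$ is total, and $(w',h'_{p_0}p_1)\rz A(g'_{p_0}p_1)$.
\end{proof}

The second lemma merges a sequence of plans into a single plan.

\begin{lemma}\label{lem:par}
For each formula $C$, there are a plan $\prl_C$ and a program $\inj_C$ such that, for every plan $w$ of type $0\to C^\circ$ and every $n\in\om$,
\[(wn,a)\rz C\implies(\prl_C\,w,\ \inj_C\,n\,a)\rz C.\]
\end{lemma}

\begin{proof}
We again use induction on $C$.
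Equations are trivial, and conjunctions are treated componentwise.
For implications and universal formulas, put
\begin{align*}
\prl_{A\to C}\,w&=\lambda v.\prl_C(\lambda m.wmv),&\inj_{A\to C}\,n\,a&=\lambda b.\inj_C\,n\,(ab),\\
\prl_{\forall xC}\,w&=\prl_C\,w,&\inj_{\forall xC}\,n\,a&=\lambda x.\inj_C\,n\,(ax).
\end{align*}

Let $C$ be $\exists xA(x)$.
Write $wm=(W_m,w'm)$ and $a=(t,g,h)$.
Put $W^*=\prl((W_m)_{m\in\om})$, and obtain $t^*$ from $n+2$ and $t$ by Lemma \ref{lem:operations} (3).
We output the plan $(W^*,\prl_A\,w')$, which does not depend on $n$, and the program
\[(t^*,\ \lambda p.gp_{n+2},\ \lambda p.\inj_A\,n\,(hp_{n+2})).\]

The predecessors of $(n+2)\fr s$ in $W^*$ are the addresses $(n+2)\fr s'$ with $s'\in W_n$ and $s'\prec s$, and $t^*$ makes no queries in the other components of $W^*$.
Hence, the safety of $(W_n,t)$ implies that of $(W^*,t^*)$.
If $p$ is a run of $(W^*,t^*)$, then $p_{n+2}$ is a run of $(W_n,t)$.
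Thus, $gp_{n+2}$ is total and $(w'n,hp_{n+2})\rz A(gp_{n+2})$.
Now apply the induction hypothesis for $A$.
\end{proof}

\subsection{Soundness}

\begin{theorem}\label{thm:soundness}
The realizable formulas include the axioms of $\EHA$, and are closed under intuitionistic deduction.
The formula $0=1$ is not realizable.
\end{theorem}

\begin{proof}
The last assertion holds by definition.
We present intuitionistic logic by the natural deduction rules for $\land$, $\to$ and $\forall$, together with the following schemes, where $x$ is not free in $C$:
\[0=1\to A,\qquad A(x)\to\exists xA(x),\qquad\forall x(A(x)\to C)\to(\exists xA(x)\to C).\]

\medskip
\noindent
{\em The rules:}
Assign to each derivation a plan term and a program term, each with a variable for every open assumption.
In both terms, the rules for $\land$ are interpreted by pairing and projections, and those for $\to$ by abstraction and application.
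The rules for $\forall$ are interpreted by abstraction and application in the program term, and leave the plan term unchanged.
Thus, no individual variable of the derivation occurs in the plan term.
By induction on the derivation, these terms turn realizers of the assumptions into a realizer of the conclusion, for all total values of the individual variables.
For $\forall$-elimination, note that a term of $\HA^\om$ with total parameters has a total value.

\medskip
\noindent
{\em The logical schemes:}
Every pair realizes the first scheme.
The second is realized by the plan $\lambda w.(\emptyset,w)$ and the program $\lambda a.(o,\lambda p.x,\lambda p.a)$, since $(\emptyset,o)$ is vacuously safe.

For the third, let $(u,b)\rz\forall x(A(x)\to C)$ and $((W,w),(t,g,h))\rz\exists xA(x)$.
For every run $p$ of $(W,t)$, we have $(uw,b(gp)(hp))\rz C$.
By Lemma \ref{lem:seq},
\[(\seq_C\,W\,(uw),\ \bind_C\,t\,(\lambda p.b(gp)(hp)))\rz C.\]
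The first component is defined from the given plans alone, and the second from the given programs alone.
So abstraction yields a realizer of the scheme.

\medskip
\noindent
{\em Induction:}
Let $(v,c)\rz A(0)$ and $(u,b)\rz\forall n(A(n)\to A(n+1))$.
Using the recursors, define a plan $w$ and a program $a$ by
\[w0=v,\quad w(n+1)=u(wn),\qquad a0=c,\quad a(n+1)=b\,n\,(an).\]
Then $(wn,an)\rz A(n)$ for every $n\in\om$.
By Lemma \ref{lem:par},
\[(\prl_A\,w,\ \lambda n.\inj_A\,n\,(an))\rz\forall nA(n).\]
Again the two components are defined separately, so the induction axiom is realizable.

\medskip
\noindent
{\em The other axioms:}
The axioms for equality, successor, combinators, pairing, recursors and extensionality are $\exists$-free, and true in $\Tot$ by Fact \ref{fact:density}.
They are realizable by Observation \ref{obs:efree}.
\end{proof}

\subsection{Choice}

\begin{prop}\label{prop:choice}
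All instances of $\AC$ and $\MP$ are realizable.
\end{prop}

\begin{proof}
For $\AC$, suppose that $((W,w),a)\rz\forall x^\sigma\exists y^\tau A(x,y)$, and write $ax=(t_x,g_x,h_x)$.
Then $(W,t_x)$ is safe for every $x\in\Tot_\sigma$, with the same schedule $W$.
By Lemma \ref{lem:operations} (4), we obtain from $a$ a program $t$ such that
\[Q_t(p,s)=\bigcup\{Q_{t_x}(p,s):x\in\Tot_\sigma\}.\]
By Observation \ref{obs:union}, $(W,t)$ is safe, and any run $p$ of it is a run of $(W,t_x)$ for all total $x$ simultaneously.
For such $p$, the program $F=\lambda x.g_xp$ maps $\Tot_\sigma$ into $\Tot_\tau$, so it is total.
Moreover, $(w,\lambda x.h_xp)\rz\forall xA(x,Fx)$.
Hence,
\[((W,w),\ (t,\ \lambda p\lambda x.g_xp,\ \lambda p\lambda x.h_xp))\rz\exists F\forall xA(x,Fx).\]
This transformation is the identity on plans, and is given by a program on programs.
So it realizes $\AC$.

For $\MP$, let $F$ be total, and suppose that $\neg\forall x(Fx\not=0)$ has a realizer.
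By Observation \ref{obs:efree}, $Fx=0$ for some total $x$.
By (\ref{eq:density}), we have $F(dn)=0$ for some $n$.
The least such $n$ is found from $F$ by unbounded search, since $F$ and $d$ are total.
Output the plan $(\emptyset,o)$ and the program $(o,\lambda p.dn,o)$.
\end{proof}

\section{Independence results}\label{sec:independence}

\subsection{Failure of dependent choice}

For a formula $\beta(x)$ with $x$ of type $0$, let $\Fail(\beta)$ be the conjunction of the following sentences:
\begin{enumerate}
\item[(F1)] $\exists x\,\beta(x)$.
\item[(F2)] $\forall x\,(\beta(x)\to\exists y\,(\beta(y)\land x\lhd y))$.
\item[(F3)] $\forall f^1\neg\forall m\,(\beta(fm)\land fm\lhd f(m+1))$.
\end{enumerate}
Intuitionistically, $\Fail(\beta)$ implies the negation of the instance of $\RDC$ with the domain $\beta$ and the relation $\lhd$.

\begin{lemma}\label{lem:fail}
If $\beta$ is an $\exists$-free formula that defines $B$ in $\Tot$, then $\Fail(\beta)$ is realizable.
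\end{lemma}

\begin{proof}
By Corollary \ref{cor:immune}, $\beta(x)$ is true for some numeral $x$, and (F3) is true in $\Tot$.
These sentences are $\exists$-free, so (F1) and (F3) are realizable.

For (F2), suppose that $\beta(x)$ has a realizer, so that $x\in B$.
By Lemma \ref{lem:operations} (1), obtain $t$ from $x$ such that $Q_t(p,s)=\{x\}$.
Then $(\{\ep\},t)$ is safe, and each of its runs $p$ satisfies $p\ep\in B$ and $x\lhd p\ep$.
By Observation \ref{obs:efree},
\[((\{\ep\},o),\ (t,\lambda p.p\ep,o))\rz\exists y\,(\beta(y)\land x\lhd y).\]
The plan does not depend on $x$, so (F2) is realizable.
\end{proof}

\begin{theorem}\label{thm:main}
There is a $\Pi^0_1$ formula $\beta(x)$, with no other free variables, such that $\EHA+\AC+\MP+\Fail(\beta)$ is consistent.
\end{theorem}

\begin{proof}
Take $G=\emptyset$.
By Theorem \ref{thm:oracle} (1), the set $B$ has a $\Pi^0_1$ definition $\beta$.
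By Theorem \ref{thm:soundness}, Proposition \ref{prop:choice} and Lemma \ref{lem:fail}, every theorem of the theory is realizable, while $0=1$ is not.
\end{proof}

\begin{cor}\label{cor:main}
Neither $\HA^\om+\AC$ nor $\EHA+\AC+\MP$ proves $\RDC$.
Indeed, there is a closed instance of type $0$, with a $\Pi^0_1$ domain and a primitive recursive relation, whose double negation is unprovable in both.
\end{cor}

\begin{remark}
By Observation \ref{obs:efree}, the theory in Theorem \ref{thm:main} remains consistent after adding all true $\exists$-free sentences of first order arithmetic.
\end{remark}

\subsection{Hierarchy}

One might try to recover $\RDC$ from $\AC$ by adding dependent choice on sets of some bounded arithmetical complexity.
This is not possible.
Let $\RDC[\Pi^0_n]$ consist of the instances of $\RDC$ of type $0$ whose domain is a negative $\Pi^0_n$ formula.
The domain may have number parameters, and the relation $A$ is arbitrary, with parameters of any type.

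\begin{theorem}\label{thm:hierarchy}
For each $n\geq 1$, there is a negative $\Pi^0_{n+1}$ formula $\beta(x)$ such that
\[\EHA+\AC+\MP+\RDC[\Pi^0_n]+\Fail(\beta)\]
is consistent.
Thus, $\RDC[\Pi^0_n]$ does not imply $\RDC[\Pi^0_{n+1}]$ over $\EHA+\AC+\MP$.
\end{theorem}

\begin{proof}
Let $G$ be a $\Pi^0_n$-complete set.
By Theorem \ref{thm:oracle} (1) and Post's theorem, $B$ is $\Pi^0_{n+1}$, so it has a negative $\Pi^0_{n+1}$ definition $\beta$.
In view of the proof of Theorem \ref{thm:main}, it remains to realize $\RDC[\Pi^0_n]$.

Consider an instance with the domain $D$ and the relation $A$, and let $Z$ be the set defined by $D$.
From the number parameters of $D$, a program produces $\ell\in\Tot_1$ such that $z\in Z$ if and only if $\ell z\in G$.
Let $(w,a)$ realize the premise, and write
\[wo=(W,(v',v)),\qquad a\,z\,o=(t_z,g_z,h_z).\]
Let $k_zp$ denote the second component of $h_zp$.
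If $z\in Z$, then $(o,o)\rz D(z)$.
Hence, $(W,t_z)$ is safe, and each of its runs $p$ satisfies
\begin{equation}\label{eq:step}
g_zp\in Z\quad\text{and}\quad(v,k_zp)\rz A(z,g_zp).
\end{equation}

By Lemma \ref{lem:operations} (5), we obtain $t$ with $Q_t(p,s)=\bigcup_{z\in Z}Q_{t_z}(p,s)$.
By Observation \ref{obs:union}, $(W,t)$ is safe, and each of its runs $p$ satisfies (\ref{eq:step}) for all $z\in Z$ simultaneously.
Given $x\in Z$ and such a run $p$, define
\[f0=x,\qquad f(m+1)=g_{fm}\,p.\]
By (\ref{eq:step}), $f$ is total and takes its values in $Z$.
Moreover, the plan $(o,(o,v))$ and the program $(o,\lambda m.(o,k_{fm}\,p))$ realize
\[f0=x\land\forall m\,(D(fm)\land A(fm,f(m+1))).\]
This plan and $W$ are defined from $w$ alone.
The program $t$ is defined from $a$ and $\ell$, and the remaining programs from $a$, $x$ and $p$.
So abstraction yields a realizer of the instance.
\end{proof}

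\subsection{Intensional arithmetic}

The theory $\IHA$ is not contained in $\EHA$, and its equality functionals are not continuous, so Fact \ref{fact:density} is not available for it.
In the proof of $\AC$, however, density was used only to enumerate the queries made over a whole type.
This can also be done in a model whose types are c.e.

\begin{theorem}\label{thm:intensional}
There is a $\Pi^0_1$ formula $\beta(x)$ such that $\IHA+\AC+\CT+\Fail(\beta)$ is consistent.
\end{theorem}

\begin{proof}
Recall the model $\mathrm{HRO}$ of $\IHA$ \cite[Section 2.4]{Tro73}.
Here $\mathrm{HRO}_0=\om$, products consist of codes of pairs, and $\mathrm{HRO}_{\sigma\to\tau}$ consists of the indices of the partial computable functions that map $\mathrm{HRO}_\sigma$ into $\mathrm{HRO}_\tau$.
Equality at each type is equality of numbers.
Let $\mathrm{code}_\sigma\in\mathrm{HRO}_{\sigma\to 0}$ be an index of the identity function.
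Let $\mathrm{time}\in\mathrm{HRO}_{1\to 1}$ map $f$ to an index of $n\mapsto\mu k.T(f,n,k)$.

Let $O$ be the substructure of $\mathrm{HRO}$ generated under application by these elements and the constants of $\IHA$.
Then $O_0=\om$, and $O$ satisfies the axioms of $\IHA$ other than induction, since they are universal.
Each $O_\sigma$ is c.e., as it is the set of values of the closed terms of type $\sigma$.

We repeat Sections \ref{sec:oracle} and \ref{sec:realizability} with the same plans, but with $O_\sigma$ in place of both $E_\sigma$ and $\Tot_\sigma$.
Abstraction in programs is defined by combinators.
This suffices, since the proofs use an abstraction only through its values.
We now take $\tq$ to be the type $0$, and put
\[Q_t(p,s)=\{x:\langle p,s,x\rangle\text{ belongs to the $t$th c.e.\ set}\}.\]
There are two points at which the choice of programs must be checked.

\medskip
\noindent
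{\em Operations on queries:}
Consider items (1)--(4) of Lemma \ref{lem:operations}.
In each of them, the equations describe an enumeration of $Q_{t^*}$ that is uniform in the indices of the inputs.
For (4), we enumerate the elements $x$ of $O_\sigma$, compute $ux$, and enumerate $Q_{ux}$.
By the $s$-$m$-$n$ theorem, $t^*$ is a primitive recursive function of these indices.
Composing this function with the functionals $\mathrm{code}_\rho$ gives an element of $O$ that performs the operation.
Item (5) is not needed.

\medskip
\noindent
{\em The oracle:}
The element $c_{e,j}\in O_1$ is computable from $(e,j)$, so the relation $x\in Q_{t_e}(c_{e,j},s)$ is c.e.
Hence, the proof of Theorem \ref{thm:oracle} gives a $\Pi^0_1$ set $B$, with a definition $\beta$.
Corollary \ref{cor:immune} also holds, since every c.e.\ set is the constant value of some $Q_t$.

\medskip

The proofs of Lemmas \ref{lem:seq} and \ref{lem:par}, of Theorem \ref{thm:soundness} for $\IHA$, and of the realizability of $\AC$ now apply unchanged.
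So does the proof of Lemma \ref{lem:fail}, since all elements of $O_1$ are computable.
Finally, the $\exists$-free sentence
\[\forall f\forall n\,(T(\mathrm{code}_1f,\,n,\,\mathrm{time}\,f\,n)\land U(\mathrm{time}\,f\,n)=fn)\]
with parameters is true in $O$, and it logically implies $\CT$.
Thus, $\CT$ is realizable as well.
\end{proof}

All our counterexamples are of type $0$.
They therefore leave open whether the type of the chosen objects gives a second hierarchy.

\begin{question}
Over $\EHA+\AC$, does $\RDC$ for type $0$, with arbitrary domains, imply $\RDC$ for type $1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bee79}
M.~Beeson, Goodman's theorem and beyond, {\em Pacific J. Math.} 84 (1979), 1--16.

\bibitem{Ber93}
U.~Berger, Total sets and objects in domain theory, {\em Ann. Pure Appl. Logic} 60 (1993), 91--117.

\bibitem{Bis70}
E.~Bishop, Mathematics as a numerical language, in {\em Intuitionism and Proof Theory}, North-Holland, 1970, 53--71.

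\bibitem{Ers76}
Yu.~L.~Ershov, Hereditarily effective operations, {\em Algebra and Logic} 15 (1976).

\bibitem{FGK19}
S.-D.~Friedman, V.~Gitman and V.~Kanovei, A model of second-order arithmetic satisfying AC but not DC, {\em J. Math. Log.} 19 (2019).

\bibitem{Fri19}
E.~Frittaion, On Goodman realizability, {\em Notre Dame J. Form. Log.} 60 (2019), 523--550.

\bibitem{Goo78}
N.~D.~Goodman, Relativized realizability in intuitionistic arithmetic of all finite types, {\em J. Symbolic Logic} 43 (1978), 23--44.

\bibitem{GM72}
N.~D.~Goodman and J.~Myhill, The formalization of Bishop's constructive mathematics, in {\em Toposes, Algebraic Geometry and Logic}, Lecture Notes in Math. 274, Springer, 1972, 83--96.

\bibitem{Jec73}
T.~Jech, {\em The Axiom of Choice}, North-Holland, 1973.

\bibitem{KKKN26}
A.~Kajikawa, M.~Kaku, T.~Kihara and S.~Nakata, Modified realizability subtoposes and total Weihrauch reducibility, arXiv:2608.02133, 2026.

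\bibitem{Kih23}
T.~Kihara, Lawvere--Tierney topologies for computability theorists, {\em Trans. Amer. Math. Soc. Ser. B} 10 (2023), 48--85.

\bibitem{KN24}
T.~Kihara and K.~M.~Ng, The subTuring degrees, arXiv preprint, November 2024.

\bibitem{Koh98}
U.~Kohlenbach, Relative constructivity, {\em J. Symbolic Logic} 63 (1998), 1218--1238.

\bibitem{LvO13}
S.~Lee and J.~van Oosten, Basic subtoposes of the effective topos, {\em Ann. Pure Appl. Logic} 164 (2013), 866--883.

\bibitem{Lif79}
V.~Lifschitz, $\mathrm{CT}_0$ is stronger than $\mathrm{CT}_0!$, {\em Proc. Amer. Math. Soc.} 73 (1979), 101--106.

\bibitem{LM84}
G.~Longo and E.~Moggi, The hereditary partial effective functionals and recursion theory in higher types, {\em J. Symbolic Logic} 49 (1984), 1319--1332.

\bibitem{Tro73}
A.~S.~Troelstra (ed.), {\em Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Math. 344, Springer, 1973.

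\end{thebibliography}

\end{document}
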